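\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of the Submodular Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Livanos showed that a greedy Online Contention Resolution
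Scheme (OCRS) for a constraint yields a polynomial-time prophet
inequality for submodular objectives under that constraint. We give a
short proof of their theorem, with one algorithm and one analysis for
monotone and non-monotone functions.

The main step is an elementary lemma which implies that a greedy OCRS
rounds every non-negative submodular function as well as it rounds a
monotone one. From a $(b,c)$-selectable scheme we obtain the competitive
ratio $cb(e^{-b}-\eps)$ for all non-negative submodular functions. For
monotone functions we recover the ratio $c(1-e^{-b}-\eps)$ of Qiu and
Singla. The same tools give the tight correlation gap, $1-e^{-(1-p)}$,
for marginals bounded by $p$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality compares two players who face the same independent
random variables. One sees the outcomes one at a time and must accept or
reject each on the spot. The other, the prophet, chooses after seeing
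them all. When one value may be kept, the online player can secure half
of the prophet's expectation \cite{ks}.

\medskip\noindent{\bf Combinatorial Prophet Inequalities:}
Rubinstein and Singla \cite{rs} extended the question to submodular
objectives. In their Submodular Prophet Inequality (SPI) problem, each
of $n$ days produces a random element. The set of days on which we
accept must obey a downward-closed constraint, and the reward is a
non-negative submodular function $f$ of the accepted elements. They
proved a constant ratio for matroids.

Chekuri and Livanos \cite{cl} treated all constraints that have a
$(b,c)$-selectable greedy OCRS \cite{fsz}. Their main theorem gives a
polynomial-time algorithm with ratio
\begin{equation}\label{eq:cl}
 c\,(e^{-b}-\eps)(1-e^{-b})\ \text{ for monotone $f$},\qquad
 \frac c4\,(e^{-b}-\eps)(1-e^{-b})\ \text{ for general $f$}.
\end{equation}
It holds against an \emph{almighty} adversary, who orders the days
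knowing all outcomes and all of the algorithm's coins. Qiu and Singla
\cite{qs} later improved the two ratios to $c(1-e^{-b}-\eps)$ and
$\frac c4(1-e^{-b}-\eps)$.

\medskip\noindent{\bf Motivation and technical challenges:}
Much of the work in these proofs goes into two obstacles. The first is
that the elements of one day exclude each other, whereas the multilinear
extension describes independent elements. In \cite{cl} this is handled
by splitting elements into copies, simulating a product distribution,
and constructing a second contention resolution scheme on the elements.
In \cite{qs}, the closest work to ours, the OCRS is reanalyzed by means
of a dominance theorem for negatively dependent distributions. The
second obstacle is that, for non-monotone $f$, the adversary can steer
the OCRS into accepting harmful elements. Both papers follow \cite{fsz}
in modifying the algorithm for this case, at the cost of a factor $4$.
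We show that none of these devices is needed.

\subsection{Our contributions}

\paragraph{Submodular Prophet Inequality:}
The terms in the following theorem are defined in
Sections~\ref{sec:prelim} and~\ref{sec:spi}.

\begin{theorem}\label{thm:main}
Consider an SPI instance whose constraint has a solvable relaxation with
a $(b,c)$-selectable greedy OCRS, and let $\eps\in(0,1)$. Against an
almighty adversary, Algorithm~\ref{alg:online} has competitive ratio at
least
\[
 c\,b\,(e^{-b}-\eps)
\]
for every non-negative submodular $f$, and at least $c(1-e^{-b}-\eps)$
if $f$ is monotone. Given a value oracle for $f$ and an efficient OCRS,
it runs in time polynomial in the input size and $1/\eps$.
\end{theorem}

Since $b\ge 1-e^{-b}$, the first bound alone implies both ratios in
\eqref{eq:cl}. It also exceeds the non-monotone ratio of \cite{qs} by a
factor of at least $4/(e-1)>2.3$ as $\eps\to0$.
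Table~\ref{tab:ratios} shows the effect for the schemes used in
\cite{cl}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
Constraint & $c$ & \cite{cl} & \cite{qs} & Theorem~\ref{thm:main}\\
\midrule
Uniform matroid, rank $\to\infty$ & $1-o(1)$ & $1/17.2$ & $1/6.33$ & $1/2.72$ \ ($b\to1$)\\
Matroid & $1-b$ & $1/30$ & $1/20.07$ & $1/6.21$ \ ($b=0.382$)\\
Matching & $e^{-2b}$ & $1/38$ & $1/27.00$ & $1/8.16$ \ ($b=1/3$)\\
Knapsack & $\frac{1-2b}{2-2b}$ & $1/70$ & $1/53.60$ & $1/15.4$ \ ($b=0.26$)\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for general non-negative submodular functions.}
\label{tab:ratios}
\end{table}

The proof uses two outside facts, Harris's inequality and the
equivalence of optimization and separation. Everything else is proved
here, including the analysis of continuous greedy and its sampling
errors.

\paragraph{Correlation gap:}
Theorem~\ref{thm:main} does not need a correlation gap, but our tools
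also give a short proof of that result of \cite{cl}, in sharp form. Let
$F(x)$ be the expectation of $f$ under the product distribution with
marginals $x$. Let $f^+(x)$ be its largest expectation under any
distribution with these marginals.

\begin{theorem}\label{thm:gap}
If $f:2^{\cN}\to\Rp$ is submodular, $p\in[0,1]$ and $x\in[0,p]^{\cN}$,
then $F(x)\ge(1-e^{-(1-p)})f^+(x)$.
\end{theorem}

Chekuri and Livanos proved this with the smaller constant
$(1-p)(1-1/e)$. They showed that $1-e^{-(1-p)}$ cannot be exceeded and
asked whether it is the truth.

\subsection{Brief overview of technical ideas}

\emph{Non-monotone functions:} For monotone $f$, the usual analysis of
contention resolution \cite{cvz} divides the value of the active set $R$
among its elements according to their marginal values. These shares are
non-negative and shrink as $R$ grows. So does the chance that an element
is accepted, and a correlation inequality finishes the proof. Without
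monotonicity the marginal values can be negative. We take them instead
in the function $S\mapsto\min\{f(T):S\subseteq T\subseteq R\}$, which is
monotone and agrees with $f$ at $R$. Although this function depends on
$R$, the shares still shrink as $R$ grows. The usual analysis then
applies to the unmodified OCRS.

\smallskip\noindent\emph{Correlated elements:} We never compare the
outcomes with a product distribution on elements. Continuous greedy runs
directly on the expected value of the active outcomes. In the rounding
step we condition on the element that each day would show if it were
active. What remains is a submodular function of independent days.

\subsection{Other related work}

Feldman, Svensson and Zenklusen \cite{fsz} proved our rounding bound,
Lemma~\ref{lem:round}, for monotone functions, and a version with $c/4$
for general ones. They avoid the factor $4$ for a special class of
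schemes against a weaker adversary. Du \cite{du} recently used Harris's
inequality to avoid it for sums of directed-hypergraph cuts, unary terms
and coverage terms, and derived a prophet inequality for them. Offline,
Chekuri, Vondr\'ak and Zenklusen \cite{cvz} avoid it by pruning the
output.

Lemma~\ref{lem:shares} is new to our knowledge, but its ingredients are
classical. They are making a submodular function monotone by minimizing
over supersets \cite{lovasz}, the fact that partial minimization
preserves submodularity \cite{topkis}, and cross-monotone cost shares
\cite{ms}. Section~\ref{sec:spi} adapts the Measured Continuous Greedy
algorithm of Feldman, Naor and Schwartz \cite{fns}. Its relaxation is
that of \cite{cl,rs} with rescaled coordinates. Averaging $f$ over
outcomes, and comparing with a random optimal set, are familiar from
stochastic submodular maximization \cite{asw,an}. Our estimator uses the
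importance sampling idea of Karp, Luby and Madras \cite{klm}.

\paragraph{Organization:} Section~\ref{sec:prelim} contains the
definitions and the lemma on shares. Section~\ref{sec:spi} computes a
fractional solution and Section~\ref{sec:rounding} rounds it.
Theorem~\ref{thm:gap} is proved in Appendix~\ref{app:gap}.

\section{Preliminaries}\label{sec:prelim}

A set function $g$ is \emph{submodular} if
$g(A)+g(B)\ge g(A\cup B)+g(A\cap B)$ for all $A,B$. We write $S+i$ for
$S\cup\{i\}$ and $g(i\mid S)$ for $g(S+i)-g(S)$. Submodularity implies
that $g(i\mid S)$ is non-increasing on sets $S\not\ni i$, and that
\begin{equation}\label{eq:sub}
 g(A\cup B)\le g(A)+\sum_{i\in B}g(i\mid A).
\end{equation}
The notation $R\sim x$ means that $R$ contains each $i$ independently
with probability $x_i$. \emph{Harris's inequality} \cite{harris} says
that $\E[\phi(R)\psi(R)]\ge\E[\phi(R)]\,\E[\psi(R)]$ if $R\sim x$ and
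$\phi,\psi$ are non-increasing real functions.

\subsection{Constraints and contention resolution}

Let $\cN=\{1,\dots,n\}$ and let $\cI\subseteq2^{\cN}$ be
downward-closed. A \emph{relaxation} of $\cI$ is a rational polytope
$\cP\subseteq[0,1]^{\cN}$ that contains the indicator vectors of the
sets in $\cI$. It is \emph{solvable} if linear functions can be
maximized over it in polynomial time. This is equivalent to having a
polynomial-time separation algorithm \cite{gls}.

\begin{definition}[Greedy OCRS \cite{fsz}]
Given $x\in b\cP$, a \emph{greedy OCRS} chooses a non-empty
downward-closed family $\cF\subseteq\cI$, possibly at random. The
\emph{active} set $R\sim x$, independent of $\cF$, is then revealed one
element at a time. An active element is accepted whenever the accepted
set stays in $\cF$. Call $i$ \emph{safe} if $J+i\in\cF$ for every
$J\subseteq R$ with $J\in\cF$. For $b,c\in(0,1]$, the scheme is
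\emph{$(b,c)$-selectable} if $\Pr[i\text{ is safe}]\ge c$ for all
$x\in b\cP$ and $i\in\cN$.
\end{definition}

A safe active element is accepted in every arrival order. Taking
$J=\emptyset$ shows that selectability forces $\{i\}\in\cI$ for all $i$.
We take $\cP$ to be downward-closed.\footnote{This loses nothing. The
downward closure of a solvable polytope is solvable. If
$x\le x'\in b\cP$, then the family chosen for $x'$ also works for $x$,
because a safe element stays safe when $R$ shrinks.}

\subsection{Shares for non-negative submodular functions}

\begin{lemma}\label{lem:shares}
Let $V$ be a finite set and let $g:2^V\to\Rp$ be submodular. There are
numbers $w_i(R)\ge0$, for $i\in R\subseteq V$, such that
\begin{enumerate}
\item[(a)] $\sum_{i\in R}w_i(R)\le g(R)$;
\item[(b)] $g(T)\ge g(R)-\sum_{i\in R\setminus T}w_i(R)$ for all $T\subseteq R$;
\item[(c)] $w_i(R)\ge w_i(R')$ whenever $i\in R\subseteq R'$.
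\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq R$ let $h_R(S)=\min\{g(T):S\subseteq T\subseteq R\}$.
We claim that
\begin{equation}\label{eq:key}
 h_R(i\mid S)\ge h_{R'}(i\mid S')
 \quad\text{if } S+i\subseteq R\subseteq R',\ \
 S\subseteq S'\subseteq R',\ \ i\notin S'.
\end{equation}
Let $T$ attain $h_R(S+i)$ and let $T'$ attain $h_{R'}(S')$. Then
$S'+i\subseteq T\cup T'\subseteq R'$ and
$S\subseteq T\cap T'\subseteq R$. Hence
\[
 h_R(S+i)+h_{R'}(S')\ge g(T\cup T')+g(T\cap T')\ge h_{R'}(S'+i)+h_R(S),
\]
which is \eqref{eq:key}.

Order $V$ arbitrarily, let $R_{<i}=\{j\in R:j<i\}$, and set
$w_i(R)=h_R(i\mid R_{<i})$. These numbers are non-negative because $h_R$
is monotone. Their sum is $g(R)-h_R(\emptyset)\le g(R)$, which is (a).
Part (c) is a case of \eqref{eq:key}. For (b), add the elements of
$R\setminus T$ to $T$ in increasing order. When $i$ is added, the
current set contains $R_{<i}$, so $h_R$ grows by at most $w_i(R)$, by
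\eqref{eq:key} with $R'=R$. It starts at $h_R(T)\le g(T)$ and ends at
$g(R)$.
\end{proof}

A sampling lemma of Buchbinder, Feldman, Naor and Schwartz \cite{bfns}
follows at once.

\begin{corollary}\label{cor:sample}
Let $g:2^V\to\Rp$ be submodular and let $O\subseteq V$. If a random set
$Z$ contains each element with probability at most $q$, then
$\E[g(O\cup Z)]\ge(1-q)g(O)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:shares} to the submodular function
$T\mapsto g(V\setminus T)$, with $R=V\setminus O$ and $T=R\setminus Z$.
It gives $g(O\cup Z)\ge g(O)-\sum_{i\in R\cap Z}w_i(R)$ and
$\sum_{i\in R}w_i(R)\le g(O)$. Take expectations.
\end{proof}

\section{Submodular Prophet Inequality Problem}\label{sec:spi}

An instance has independent random variables $X_1,\dots,X_n$, one per
day, with disjoint finite ranges $\cU_1,\dots,\cU_n$. Let
$\cU=\bigcup_i\cU_i$ and $m=|\cU|$. We are given the probabilities
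$d_u=\Pr[X_i=u]>0$ for $u\in\cU_i$, a constraint $\cI$ on the days, and
a submodular function $f:2^{\cU}\to\Rp$. As in \cite{cl},
$f(\emptyset)=0$. The algorithm sees $X_i$ when day $i$ arrives and must
then accept or reject it. The accepted days must form a set $T\in\cI$,
and the reward is $f(\{X_i:i\in T\})$. The competitive ratio compares
the expected reward with
\[
 \opt=\E\Big[\max_{T\in\cI}f(\{X_i:i\in T\})\Big].
\]

\paragraph{Algorithmic approach:} We choose $y\in[0,1]^{\cU}$ offline,
draw $S\sim y$ independently of the outcomes, and declare day $i$ active
if $X_i\in S$. Write $X=\{X_1,\dots,X_n\}$, and let $A=X\cap S$ be the
set of active outcomes. Days are active independently, with
probabilities $x(y)_i=\sum_{u\in\cU_i}d_uy_u$. Our objective and
feasible region are
\[
 G(y)=\E[f(A)],\qquad \cQ=\{y\in[0,1]^{\cU}:x(y)\in\cP\}.
\]
The polytope $\cQ$ is downward-closed. It is solvable because separation
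over $\cQ$ reduces to separation over $\cP$. The function $G$ is
multilinear. Since $f(A)\le\sum_{u\in X}f(\{u\})$ and every single day
is feasible,
\begin{equation}\label{eq:M}
 0\le G(y)\le M:=\sum_{u\in\cU}d_uf(\{u\})\le n\cdot\opt.
\end{equation}
We assume $M>0$, since otherwise $f$ is identically zero.

\subsection{An upper bound on the prophet's value}

Define the vector $\gamma(y)$ by
$\gamma_u(y)=(1-d_uy_u)\,\partial_uG(y)$.

\begin{lemma}\label{lem:prophet}
Let $y\in[0,1]^{\cU}$ and suppose $d_uy_u\le q$ for all $u$. Put
$\rho=1$ if $f$ is monotone and $\rho=1-q$ otherwise. Then
$\max_{v\in\cQ}v\cdot\gamma(y)\ge\rho\,\opt-G(y)$.
\end{lemma}

\begin{proof}
For $u\in\cU_i$, membership of $u$ in $S$ matters only when $X_i=u$, so
$\partial_uG(y)=d_u\E[f(u\mid A\setminus\cU_i)]$. By submodularity,
$f(u\mid A)\le\mathbf 1[u\notin A]\cdot f(u\mid A\setminus\cU_i)$. The
two factors depend on different days, and $\Pr[u\in A]=d_uy_u$. Hence
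$\gamma_u(y)\ge d_u\E[f(u\mid A)]$.

Let $O\subseteq\cU$ be the prophet's choice on an independent copy of
the outcomes, and put $v_u=\Pr[u\in O]/d_u\le1$. Then $x(v)$ is the
expected indicator vector of a set in $\cI$, so $v\in\cQ$. By
\eqref{eq:sub},
\[
 v\cdot\gamma(y)\ge\E\Big[\sum_{u\in O}f(u\mid A)\Big]\ge\E[f(O\cup A)]-G(y).
\]
Finally $\E[f(O\cup A)]\ge\rho\,\E[f(O)]=\rho\,\opt$, by monotonicity or
by Corollary~\ref{cor:sample} for each fixed $O$.
\end{proof}

\subsection{Fractional solution}

\begin{lemma}\label{lem:frac}
In randomized polynomial time we can find $y\in b\cQ$ with
$\E[G(y)]\ge b(e^{-b}-\eps)\opt$. If $f$ is monotone, the same $y$
satisfies $\E[G(y)]\ge(1-e^{-b}-\eps)\opt$.
\end{lemma}

\begin{proof}
Let $K=\lceil2m^2n/\eps\rceil$ and $\delta=b/K$. Start from $y^0=0$. For
$k=0,\dots,K-1$, compute an estimate $\tilde\gamma$ of $\gamma(y^k)$
whose error $\eta=\|\tilde\gamma-\gamma(y^k)\|_1$ has mean at most
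$mM/K$; we explain how at the end. Choose $v\in\cQ$ maximizing
$v\cdot\tilde\gamma$ and set
\[
 y^{k+1}_u=y^k_u+\delta\,v_u\,(1-d_uy^k_u)\qquad(u\in\cU).
\]
The output is $y^K$. By induction $y^k\in k\delta\cQ$, since $\cQ$ is
convex and downward-closed. Also $1-d_uy^k_u\ge(1-\delta)^k$, since each
step multiplies this quantity by $1-\delta d_uv_u$. So
Lemma~\ref{lem:prophet} applies to $y^k$, with $\rho_k=1$ for monotone
$f$ and $\rho_k=(1-\delta)^k$ in general. Our $v$ attains the maximum in
that lemma up to an additive $\eta$.

As $G$ is multilinear with values in $[0,M]$, its second derivatives are
at most $2M$ in absolute value. Taylor's theorem gives
\[
 G(y^{k+1})\ge G(y^k)+\delta\,v\cdot\gamma(y^k)-\delta^2m^2M
 \ge(1-\delta)G(y^k)+\delta\rho_k\opt-\delta(\eta+\delta m^2M).
\]
By \eqref{eq:M}, the last bracket has mean at most
$2m^2M/K\le\eps\,\opt$. Taking expectations and unrolling,
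\[
 \E[G(y^K)]\ge\Big(\delta\sum_{k=0}^{K-1}(1-\delta)^{K-1-k}\rho_k-b\eps\Big)\opt.
\]
For $\rho_k=1$ the first term is $1-(1-\delta)^K\ge1-e^{-b}$. For
$\rho_k=(1-\delta)^k$ it is $b(1-\delta)^{K-1}\ge be^{-b}$, because
$(1-\delta)^{-1}=1+\frac b{K-b}\le e^{b/(K-1)}$.

It remains to estimate $\gamma$. Plain sampling could miss rare outcomes
of large value, so we tilt the distribution. Let
$\xi(B)=\sum_{u\in B}f(\{u\})$. Pick $u$ with probability
$d_uf(\{u\})/M$, and draw $B$ from the law of $X$ conditioned on
$u\in X$. This produces each set $B$ with probability
$\Pr[X=B]\,\xi(B)/M$. Since $f(B\cap S)\le\xi(B)$, for $S\sim y$ the
variable $Mf(B\cap S)/\xi(B)$ lies in $[0,M]$ and has mean $G(y)$. The
average of $K^2$ copies has standard deviation at most $M/(2K)$. Each
$\partial_uG$ is the difference of two values of $G$, so we get each
$\gamma_u$ with mean absolute error at most $M/K$.
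\end{proof}

\section{Rounding the fractional solution}\label{sec:rounding}

We first analyze a greedy OCRS on a function of the days. The function
need not be monotone.

\begin{lemma}\label{lem:round}
Let $g:2^{\cN}\to\Rp$ be submodular and let $x\in b\cP$. Run a
$(b,c)$-selectable greedy OCRS on $R\sim x$, in an order that may depend
on anything. The accepted set $T$ satisfies $\E[g(T)]\ge c\,\E[g(R)]$.
\end{lemma}

\begin{proof}
Take the shares $w_i(R)$ of $g$ from Lemma~\ref{lem:shares}. Let
$\sigma_i(R)$ be the probability, over $\cF$, that $i$ is safe when the
active set is $R$. By the definition of safety, $\sigma_i(R)$ is
non-increasing in $R$ and does not depend on whether $i\in R$. So is the
first of these properties true of $w_i(R)$, by part (c). For $x_i>0$,
Harris's inequality on the days other than $i$ therefore gives
\[
 \E[w_i(R)\sigma_i(R)\mid i\in R]\ge c\,\E[w_i(R)\mid i\in R].
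\]
Whatever the order, every day in $R\setminus T$ is unsafe. Using part
(b), the last display, and part (a), in that order,
\begin{align*}
 \E[g(T)]&\ge\E[g(R)]-\E\Big[\sum_{i\in R}w_i(R)\big(1-\sigma_i(R)\big)\Big]\\
 &\ge\E[g(R)]-(1-c)\,\E\Big[\sum_{i\in R}w_i(R)\Big]\ \ge\ c\,\E[g(R)].\qedhere
\end{align*}
\end{proof}

The shares appear only in the analysis. The online algorithm just passes
the active days to the OCRS.

\begin{algorithm}[ht]
Compute $y\in b\cQ$ by Lemma~\ref{lem:frac}, and draw $S\sim y$\;
Start the greedy OCRS on the vector $x(y)\in b\cP$\;
\ForEach{arriving day $i$}{
 Report $i$ to the OCRS as active if $X_i\in S$, and as inactive otherwise\;
 Accept $X_i$ if and only if the OCRS accepts $i$\;}
\caption{Online algorithm for non-negative submodular functions}
\label{alg:online}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The OCRS keeps the set $T$ of accepted days feasible. Fix $y$, and let
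$R\sim x(y)$ be the set of active days. For an active day put $Y_i=X_i$.
For an inactive day draw $Y_i$ afresh from the law of $X_i$ conditioned
on $i$ being active (fix it arbitrarily if $x(y)_i=0$). The law of $Y_i$
is the same in both cases, and the days are independent. Hence
$Y=(Y_1,\dots,Y_n)$ is independent of $(R,\cF)$.

Condition on $Y$ and let $g(J)=f(\{Y_i:i\in J\})$. This function is
non-negative and submodular, because the $Y_i$ are distinct elements.
The reward is $g(T)$, while $g(R)=f(A)$. Applying Lemma~\ref{lem:round}
and averaging over $Y$, the expected reward is at least $c\,G(y)$. Now
average over $y$ and use Lemma~\ref{lem:frac}, which also gives the
running time.
\end{proof}

\begin{remark}
Avoiding the splitting of elements also closes a gap. The reduction in
Appendix~C of \cite{cl} treats all copies of an element as that element,
which need not preserve submodularity when $f$ is not monotone. Let $f$
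on $\{a,u\}$ be $1$ at $\{a\}$ and $0$ elsewhere, and split $u$ into
$u_1,u_2$. The marginal value of $u_2$ is $-1$ at $\{a\}$ but $0$ at
$\{a,u_1\}$. Theorem~\ref{thm:main} shows that the ratios
\eqref{eq:cl} hold nonetheless.
\end{remark}

\section{Conclusion}

Monotonicity plays no part in the rounding step for SPI. It enters only
in the last line of the proof of Lemma~\ref{lem:prophet}, and that line
accounts for the difference between $be^{-b}$ and $1-e^{-b}$. Any better
offline algorithm for maximizing $G$ over $b\cQ$ would improve the
prophet inequality directly. We do not know the best ratio for
non-monotone functions, even under a cardinality constraint.

\begin{thebibliography}{99}\small

\bibitem{asw} M.~Adamczyk, M.~Sviridenko, and J.~Ward.
Submodular stochastic probing on matroids.
\emph{Mathematics of Operations Research}, 41(3):1022--1038, 2016.

\bibitem{an} A.~Asadpour and H.~Nazerzadeh.
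Maximizing stochastic monotone submodular functions.
\emph{Management Science}, 62(8):2374--2391, 2016.

\bibitem{bfns} N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz.
Submodular maximization with cardinality constraints.
In \emph{SODA}, pages 1433--1452, 2014.

\bibitem{ccpv} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a submodular set function subject to a matroid constraint.
In \emph{IPCO}, 2007.

\bibitem{cl} C.~Chekuri and V.~Livanos.
On submodular prophet inequalities and correlation gap.
arXiv:2107.03662. All references are to the version of July 2021.

\bibitem{cvz} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and
contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6):1831--1879, 2014.

\bibitem{du} D.~Du.
Concave roofs and downward recovery for DR-submodular polynomial
maximization. arXiv:2610.04027, 2026.

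\bibitem{fns} M.~Feldman, J.~Naor, and R.~Schwartz.
A unified continuous greedy algorithm for submodular maximization.
In \emph{FOCS}, pages 570--579, 2011.

\bibitem{fsz} M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, pages 1014--1033, 2016. arXiv:1508.00142.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{harris} T.~E.~Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem{klm} R.~M.~Karp, M.~Luby, and N.~Madras.
Monte-Carlo approximation algorithms for enumeration problems.
\emph{Journal of Algorithms}, 10(3):429--448, 1989.

\bibitem{ks} U.~Krengel and L.~Sucheston.
Semiamarts and finite values.
\emph{Bulletin of the AMS}, 83(4):745--747, 1977.

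\bibitem{lovasz} L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}, pages 235--257.
Springer, 1983.

\bibitem{ms} H.~Moulin and S.~Shenker.
Strategyproof sharing of submodular costs: budget balance versus efficiency.
\emph{Economic Theory}, 18(3):511--533, 2001.

\bibitem{qs} F.~Qiu and S.~Singla.
Submodular dominance and applications. arXiv:2207.04957, 2022.

\bibitem{rs} A.~Rubinstein and S.~Singla.
Combinatorial prophet inequalities.
In \emph{SODA}, pages 1671--1687, 2017.

\bibitem{topkis} D.~M.~Topkis.
Minimizing a submodular function on a lattice.
\emph{Operations Research}, 26(2):305--321, 1978.

\end{thebibliography}

\appendix

\section{Correlation Gap for Non-Negative Submodular Functions}\label{app:gap}

We combine the Poisson process that \cite{ccpv} used for monotone
functions with an extra round of sampling that restores the marginals,
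as in \cite{cl}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The case $p=1$ is trivial, so let $p<1$. Let $O$ be a random set with
marginals $x$ and $\E[f(O)]=f^+(x)$. Independently, let $R_t$ have the
product distribution with marginals $1-e^{-tx_i}$, and put
$\phi(t)=\E[f(R_t)]$. By the chain rule, \eqref{eq:sub} and
Corollary~\ref{cor:sample},
\[
 \phi'(t)=\sum_ix_i\E[f(i\mid R_t)]\ge\E[f(O\cup R_t)]-\phi(t)
 \ge e^{-pt}f^+(x)-\phi(t).
\]
Thus $(e^t\phi(t))'\ge e^{(1-p)t}f^+(x)$. Since $\phi(0)\ge0$,
integration gives $\phi(1)\ge\frac{e^{-p}-e^{-1}}{1-p}f^+(x)$.

Let $Z$ be a further independent set that omits each $i$ independently
with probability $(1-x_i)e^{x_i}$. This probability lies in
$[(1-p)e^p,1]$, because $(1-s)e^s$ decreases on $[0,1]$. Then
$R_1\cup Z\sim x$, and Corollary~\ref{cor:sample} for each fixed $R_1$
yields
\[
 F(x)\ge(1-p)e^p\,\phi(1)\ge\big(1-e^{-(1-p)}\big)f^+(x).\qedhere
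\]
\end{proof}

The example of \cite{cl} shows that the constant is best possible for
$0<p<1$. On $\{a,u_1,\dots,u_k\}$, let $f(S)=1$ if $S$ is non-empty and
avoids $a$, and let $f(S)=0$ otherwise. This function is submodular.
Take $x_a=p$ and $x_{u_j}=(1-p)/k$, which is at most $p$ for large $k$.
A distribution on singletons gives $f^+(x)\ge1-p$, while
$F(x)\to(1-p)(1-e^{-(1-p)})$ as $k\to\infty$.

\end{document}
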